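# Sharply transitive sets in linear groups: an exact bound and a determinant obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Nagy proved that for $q$ even and $n\ge2$, the group $\mathrm{Sp}(2n,q)\rtimes\mathrm{Aut}(\mathbb F_q)$ contains no sharply transitive set on its $q^{2n}-1$ nonzero vectors. We show that the largest subset whose members pairwise disagree on every nonzero vector has exactly $q^{2n}-q^n+1$ elements. We also extend the non-existence theorem to $\mathrm{SL}(d,q)\rtimes\mathrm{Aut}(\mathbb F_q)$, for every $d$ and every non-prime $q$, even or odd. This leads to a complete list of the subgroups of $\mathrm{GL}(m,2)$ that contain a sharply transitive set.

## 1. Introduction

Let $G$ act on a finite set $\Omega$. A set $S\subseteq G$ is *sharply transitive* if for all $x,y\in\Omega$ there is exactly one $g\in S$ with $gx=y$.

Call $S$ *separated* if $gx\ne hx$ for all $x\in\Omega$ and all distinct $g,h\in S$. Equivalently, $S$ is a permutation code of distance $|\Omega|$. Let $\mu(G)$ be the largest size of a separated subset of $G$. Then $\mu(G)\le|\Omega|$, with equality if and only if $G$ contains a sharply transitive set.

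Linear and semilinear groups act on nonzero vectors, and projective groups act on projective points.

### Previous results

Müller and Nagy [MN, Theorem 3] proved that for $q$ even and $n\geq2$, neither $\mathrm{Sp}(2n,q)\rtimes\mathrm{Aut}(\mathbb F_q)$ nor its projective version contains a sharply transitive set. For the action on vectors this says $\mu\le q^{2n}-2$. I know of no better bound for $n\ge2$. Their theorem on alternating groups also excludes sharply transitive sets in $\mathrm{SL}(d,q)$ when $q^d\equiv3\pmod4$.

More is known in dimension two.

- For $q$ even, the bound $\mu(\mathrm{SL}(2,q))\le q^2-q+1$ follows from the extension theorem for partial spreads of the self-dual quadrangle $Q(4,q)$ [BDS, KM].
- De Beule and Gács [DG] excluded sharply transitive sets in $\mathrm{SL}(2,q)$ for odd non-prime $q$.
- In 2026, Bamberg and Mattheus [BM] settled the prime case. Thus $\mathrm{SL}(2,q)$ contains a sharply transitive set exactly when $q\in\{2,3,5,7,11\}$.

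Nagy [N] studied all transitive linear groups and settled the exceptional ones by computer. His theorem leaves undecided the groups normalising $\mathrm{SL}(d,q)$ and, for odd $q$, those normalising $\mathrm{Sp}(2n,q)$.

### New results

The first result replaces the Müller–Nagy bound by the exact value.

**Theorem 1.** *Let $q$ be even, $n\ge1$, and $\mathrm{Sp}(2n,q)\le G\le\mathrm{Sp}(2n,q)\rtimes\mathrm{Aut}(\mathbb F_q)$. Then*
$$\mu(G)=q^{2n}-q^n+1.$$

The second extends non-existence to larger groups and to odd characteristic. Let $q=p^h$ with $p$ prime. Every $g\in\Gamma\mathrm L(d,q)$ has the form $g(x)=Ax^{(p^t)}$, where the power is taken coordinatewise. Put
$$\bar g(z)=\det(A)\,z^{p^t}\qquad(z\in\mathbb F_q).$$
This is the action of $g$ on the line $\bigwedge^d\mathbb F_q^d$. The map $g\mapsto\bar g$ is a homomorphism onto $\Gamma\mathrm L(1,q)$ with kernel $\mathrm{SL}(d,q)$. We write $\bar G$ for the image of a subgroup $G$.

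**Theorem 2.** *Let $d\geq1$ and let $S\subseteq\Gamma\mathrm L(d,q)$ be sharply transitive. Suppose that $0<e<q-1$ and that every base-$p$ digit of $e$ is $0$ or $p-1$. Then*
$$\sum_{g\in S}\bar g(z)^e=0\qquad\text{for all }z\in\mathbb F_q.\tag{1}$$
*In particular, if $q$ is not prime, then neither $\mathrm{SL}(d,q)\rtimes\mathrm{Aut}(\mathbb F_q)$ nor $\mathrm{Sp}(2n,q)\rtimes\mathrm{Aut}(\mathbb F_q)$ contains a sharply transitive set, for any $d,n\ge1$.*

In characteristic two this gives a complete classification.

**Theorem 3.**

(a) *Let $q$ be even, $d\ge1$, and $\mathrm{SL}(d,q)\le G\le\Gamma\mathrm L(d,q)$. Then $G$ contains a sharply transitive set if and only if $\bar G$ is transitive on $\mathbb F_q^*$. If $G\le\mathrm{GL}(d,q)$, this means $G=\mathrm{GL}(d,q)$.*

(b) *Up to conjugacy, the subgroups of $\mathrm{GL}(m,2)$ that contain a sharply transitive set are exactly the groups satisfying the criterion in* (a) *with $q^d=2^m$, together with $A_7<\mathrm{GL}(4,2)$.*

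An affine group $V\rtimes G$ contains a sharply $2$-transitive set if and only if $G$ contains a sharply transitive set. In one direction take the elements fixing $0$, and in the other compose with all translations. So Theorem 3 determines all affine groups of even degree that contain a sharply $2$-transitive set.

Finally, the projective half of the Müller–Nagy theorem extends to an infinite family in odd characteristic, including prime fields.

**Theorem 4.** *If $q\equiv1\pmod4$ and $n\ge3$ is odd, then $\mathrm{PSp}(2n,q)$ contains no sharply transitive set on $\mathrm{PG}(2n-1,q)$.*

The proofs of Theorems 1, 2 and 3(a) are elementary. Only Theorem 3(b) depends on the classification of finite simple groups. The action of $\mathrm{Sp}(2n,p)$ on vectors, for $p$ an odd prime and $n\ge2$, is not settled here.

## 2. Proof of Theorem 1

Put $r=q^n$ and $V=\mathbb F_q^{2n}$, with symplectic form $\langle\, ,\rangle$.

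### The upper bound

We pass to a second permutation action, an idea due to O'Nan [O], and apply the classical second-moment inequality for integer-valued counts. An inequality of this kind is also used in [BM].

Regard $V$ as an $\mathbb F_2$-space of cardinality $r^2$. The group $G$ preserves the nondegenerate alternating form
$$b(x,y)=\mathrm{Tr}_{\mathbb F_q/\mathbb F_2}\langle x,y\rangle.$$
Let $\mathcal Q$ be the set of functions $\varphi:V\to\mathbb F_2$ with
$$\varphi(x+y)=\varphi(x)+\varphi(y)+b(x,y).$$
It is a coset of $\mathrm{Hom}(V,\mathbb F_2)$, so $|\mathcal Q|=r^2$. The hyperbolic forms $\mathcal Q^+$ and the elliptic forms $\mathcal Q^-$ partition $\mathcal Q$ into two $G$-invariant sets, of the well-known sizes
$$n_+=\frac{r(r+1)}2,\qquad n_-=\frac{r(r-1)}2.$$

Let $S\subseteq G$ be separated, and put $s=|S|$.

*For distinct $g,h\in S$, exactly one $\varphi\in\mathcal Q$ satisfies $\varphi\circ g=\varphi\circ h$.* To see this, fix $\varphi_0\in\mathcal Q$ and write $\varphi=\varphi_0+\ell$ with $\ell$ linear. The equation becomes
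$$\ell\circ(g-h)=\varphi_0\circ h-\varphi_0\circ g.$$
The right side is linear, because both of its terms have polar form $b$. Since $S$ is separated, $g-h$ is an invertible $\mathbb F_2$-linear map. So there is exactly one solution $\ell$.

For $\varphi,\varphi'\in\mathcal Q$ define
$$E(\varphi,\varphi')=|\{g\in S:\varphi\circ g=\varphi'\}|.$$
This is zero when the two forms have different types. Write $\sum_\pm$ for summation over $\mathcal Q^\pm\times\mathcal Q^\pm$. Then $\sum_\pm E=sn_\pm$. Counting triples $(g,h,\varphi)\in S\times S\times\mathcal Q$ with $\varphi\circ g=\varphi\circ h$ gives
$$\sum\nolimits_+E^2+\sum\nolimits_-E^2=sr^2+s(s-1).$$

A product of two consecutive integers is nonnegative. Therefore
$$\begin{aligned}
0&\le\sum\nolimits_+(E-1)(E-2)+\sum\nolimits_-(E-2)(E-3)\\
&=s(r^2+s-1)-s(3n_++5n_-)+2n_+^2+6n_-^2\\
&=s^2-(3r^2-r+1)s+2r^2(r^2-r+1)\\
&=(2r^2-s)(r^2-r+1-s).
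\end{aligned}$$
Since $s\le r^2-1$, the first factor is positive. Hence $s\le r^2-r+1$.

### The lower bound

The construction comes from Hall's quasifields. Symplectic partial spreads of the same size appear in [K, Theorem 3.1].

The group $\mathrm{SL}(2,r)$ preserves the nondegenerate alternating $\mathbb F_q$-bilinear form $\mathrm{Tr}_{\mathbb F_r/\mathbb F_q}\det(x,y)$ on $\mathbb F_r^2$. We may therefore regard it as a subgroup of $\mathrm{Sp}(2n,q)$ acting on the same vectors.

Let $X^2-tX+1$ be the minimal polynomial over $\mathbb F_r$ of an element of order $r+1$ in $\mathbb F_{r^2}^*$. Put
$$T=\{g\in\mathrm{SL}(2,r):\operatorname{tr}g=t\}.$$

Fix $x\ne0$. An element $g\in T$ has no eigenvalue in $\mathbb F_r$, so $x$ and $y=gx$ form a basis. By Cayley–Hamilton, $gy=ty-x$. Conversely, for every $y\notin\mathbb F_rx$, the rules $x\mapsto y$ and $y\mapsto ty-x$ define an element of $T$.

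Thus $g\mapsto gx$ is a bijection from $T$ onto $\mathbb F_r^2\setminus\mathbb F_rx$, for every $x\neq0$. It follows that $T\cup\{1\}$ is separated and has $r^2-r+1$ elements. ∎

## 3. Proof of Theorem 2

We use the following known identity; see Glynn [G].

**Lemma 5.** *For $A\in\mathrm{GL}(d,q)$,*
$$\prod_{i=1}^d\Big(\sum_{k=1}^dA_{ik}X_k\Big)^{p-1}\equiv\det(A)^{p-1}(X_1\cdots X_d)^{p-1}\pmod{(X_1^p,\dots,X_d^p)}.$$

*Proof.* The ideal is invariant under linear substitutions. In the quotient ring, the part of degree $d(p-1)$ is one-dimensional and is spanned by $(X_1\cdots X_d)^{p-1}$. So $\mathrm{GL}(d,q)$ acts on it by a homomorphism to $\mathbb F_q^*$. This homomorphism equals $\det^{p-1}$ on diagonal matrices. It is trivial on elementary transvections, since they have order $p$. These two kinds of matrices generate $\mathrm{GL}(d,q)$. ∎

The idea is that certain powers of the determinant occur in the degree filtration of the permutation module. This filtration is familiar from the work of Bardoe and Sin [BS]. We derive what we need directly.

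Let $V=\mathbb F_q^d$. For $1\le i\le d$ and $j\in\mathbb Z/h\mathbb Z$, let $x_{ij}:V\to\mathbb F_q$ be the function $x\mapsto x_i^{p^j}$. The *weight* of a formal monomial $\prod x_{ij}^{a_{ij}}$ is $\sum a_{ij}$. Call the monomial *reduced* if all $a_{ij}\le p-1$. We need two facts.

1. The reduced monomials are the monomials $\prod_i x_i^{c_i}$ with $0\le c_i\le q-1$. Hence they form a basis of the space of functions $V\to\mathbb F_q$.
2. As a function, a non-reduced monomial equals a reduced monomial of strictly smaller weight. This follows by repeated use of $x_{ij}^p=x_{i,j+1}$.

Write $e=(p-1)\sum_{j\in I}p^j$, where $I$ is a nonempty proper subset of $\{0,\dots,h-1\}$. For $J\subseteq\mathbb Z/h\mathbb Z$ put
$$f_J=\prod_{j\in J}\prod_{i=1}^dx_{ij}^{p-1}.$$
Then $f_I(x)=(x_1\cdots x_d)^e$. Each shift $f_{I+t}$ is a reduced monomial of weight $w=d(p-1)|I|$.

We first show that
$$\sum_{g\in S}f_I\circ g=0.\tag{2}$$
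At $x=0$ every term vanishes. For $x\ne0$, sharp transitivity and $0<e<q-1$ give
$$\sum_{g\in S}f_I(gx)=\sum_{y\ne0}f_I(y)=\Big(\sum_{a\in\mathbb F_q}a^e\Big)^d=0.$$

Now write $g(x)=A_gx^{(p^{t_g})}$. Then
$$f_I\circ g=\prod_{j\in I}\prod_{i=1}^d\Big(\sum_{k=1}^d(A_g)_{ik}^{p^j}\,x_{k,j+t_g}\Big)^{p-1}.$$
Apply Lemma 5 separately for each $j\in I$, and then use fact 2. This gives
$$f_I\circ g=\det(A_g)^e f_{I+t_g}+(\text{a combination of reduced monomials of weight}<w).$$
By fact 1, the terms of weight $w$ in (2) must sum to zero:
$$\sum_{g\in S}\det(A_g)^e f_{I+t_g}=0.$$
Evaluate this at $(z,1,\dots,1)$. Since $f_{I+t}(z,1,\dots,1)=z^{p^te}$, we obtain (1).

If $q$ is not prime, we may take $e=p-1$ and $z=1$. If every $A_g$ had determinant $1$, then (1) would give $0=|S|=q^d-1$ in $\mathbb F_q$, which is false. This excludes $\mathrm{SL}(d,q)\rtimes\mathrm{Aut}(\mathbb F_q)$. The symplectic statement follows because $\mathrm{Sp}(2n,q)\le\mathrm{SL}(2n,q)$. ∎

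## 4. Proof of Theorem 3

When $p=2$, every exponent $0<e<q-1$ is allowed in Theorem 2. This determines the distribution of determinants modulo $2$.

**Proposition 6.** *Let $q$ be even and let $S\subseteq\Gamma\mathrm L(d,q)$ be sharply transitive. For all $z,z'\in\mathbb F_q^*$, the number of $g\in S$ with $\bar g(z)=z'$ is odd. In particular, if $S\subseteq\mathrm{GL}(d,q)$, then every element of $\mathbb F_q^*$ occurs an odd number of times as a determinant in $S$.*

*Proof.* For $a\in\mathbb F_q^*$, the sum $\sum_{e=0}^{q-2}a^e$ is $1$ if $a=1$ and $0$ otherwise. So the number in question, read in $\mathbb F_q$, equals
$$\sum_{e=0}^{q-2}(z')^{-e}\sum_{g\in S}\bar g(z)^e.$$
By (1), only $e=0$ contributes. Its contribution is $|S|=q^d-1=1$. ∎

### Part (a)

If $G$ contains a sharply transitive set, then $\bar G$ is transitive by Proposition 6.

Conversely, suppose that $\bar G$ is transitive. We construct a sharply transitive set of generalised André type.

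Identify $\mathbb F_q^d$ with $K=\mathbb F_{q^d}$. Let $N:K^*\to\mathbb F_q^*$ be the norm, and put
$$\Gamma=\{x\mapsto ax^{2^j}:a\in K^*,\ j\geq0\}\le\Gamma\mathrm L(d,q).$$

Squaring induces a map $F$ of the line $\bigwedge^d_{\mathbb F_q}K$ with $F(\lambda v)=\lambda^2F(v)$. If $v\neq0$ and $F(v)=cv$, then $F$ fixes $c^{-1}v$. Choose an $\mathbb F_q$-basis of $K$ whose exterior product is this fixed vector. The choice of basis does not affect the transitivity of $\bar G$.

For $\gamma:x\mapsto ax^{2^j}$ we now have $\bar\gamma(z)=N(a)z^{2^j}$. Hence $\Gamma$ maps onto $\Gamma\mathrm L(1,q)$, and
$$N(\gamma x)=\bar\gamma(N(x))\qquad(\gamma\in\Gamma,\ x\in K^*).\tag{3}$$

Since $G$ contains $\mathrm{SL}(d,q)$, it is the full preimage of $\bar G$. So $H=G\cap\Gamma$ maps onto $\bar G$. By (3), $H$ permutes the fibres of $N$ transitively. It also contains the multiplications by elements of norm $1$, which are transitive on each fibre. Therefore $H$ is transitive on $K^*$.

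Let $Z$ be the group of multiplications contained in $H$. It is normal in $H$ and acts freely on $K^*$, say with $k$ orbits. The quotient $H/Z$ embeds in $\mathrm{Aut}(K)$, so it is cyclic. Let $\gamma Z$ generate it. Since $H$ is transitive, $\gamma$ permutes the $Z$-orbits in a single $k$-cycle. Put
$$S=Z\cup Z\gamma\cup\dots\cup Z\gamma^{k-1}\subseteq G.$$

Given $x,y\in K^*$, exactly one $i\in\{0,\dots,k-1\}$ puts $\gamma^ix$ in the $Z$-orbit of $y$. Exactly one element of $Z$ then sends $\gamma^ix$ to $y$. So $S$ is sharply transitive.

### Part (b)

A group containing a sharply transitive set is transitive. By Hering's theorem ([H]; see also [L, Appendix 1] and [N]), a transitive subgroup $G\le\mathrm{GL}(m,2)$ satisfies one of the following, up to conjugacy:

1. $\mathrm{SL}(d,q)\le G\le\Gamma\mathrm L(d,q)$, where $q^d=2^m$ and $d\ge1$;
2. $G$ lies in the group $\Gamma\mathrm{Sp}(2n,q)$ of semilinear symplectic similitudes, where $q^{2n}=2^m$ and $n\ge2$;
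3. $m=4$ and $G\cong A_7$.

Here case 2 includes the groups normalising $\mathrm{Sp}(2n,q)$, $G_2(q)'$, or $A_6=\mathrm{Sp}(4,2)'$.

Case 1 is decided by part (a).

Case 2 is excluded by the argument of [MN], which we repeat because scalars are now allowed. Let $B$ be the set of nonzero singular vectors of a hyperbolic $\mathbb F_q$-quadratic form whose polar form is the symplectic form. Let $C$ be the set of nonzero vectors of a nondegenerate $2$-space. Both
$$|B|=(q^{n-1}+1)(q^n-1)\quad\text{and}\quad|C|=q^2-1$$
are odd. Every $g\in G$ preserves nondegeneracy, so $|B\cap gC|$ is $0$ or $2(q-1)$. A sharply transitive set $S$ would give $\sum_{g\in S}|B\cap gC|=|B||C|$, which is impossible modulo $2$.

In case 3, all subgroups $A_7$ of $\mathrm{GL}(4,2)\cong A_8$ are conjugate. They contain sharply transitive sets, which come from the Lorimer–Rahilly and Johnson–Walker planes [N]. ∎

**Corollary 7.** *For $q$ even and $d\ge2$, the group $\mathrm{PSL}(d,q)$ contains a sharply transitive set on $\mathrm{PG}(d-1,q)$ if and only if $\gcd(d,q-1)=1$.*

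*Proof.* The full preimage in $\mathrm{GL}(d,q)$ of such a set is sharply transitive on nonzero vectors, and all its determinants are $d$-th powers. By Proposition 6, every element of $\mathbb F_q^*$ is then a $d$-th power. Conversely, if $\gcd(d,q-1)=1$, then $\mathrm{PSL}(d,q)=\mathrm{PGL}(d,q)$ contains a Singer subgroup, which is regular on points. ∎

## 5. Proof of Theorem 4

Let $\eta$ be the quadratic character of $\mathbb F_q^*$. We use two published facts about $\mathrm{Sp}(2n,q)$ for $q$ odd and $n\geq2$.

- **(W1)** A Weil character $\omega$ has degree $q^n$, and $\omega(g)=\eta\big((-1)^n\det(g-1)\big)$ whenever $g-1$ is invertible [T]. Its two irreducible constituents have degrees $(q^n\pm1)/2$ and are afforded by the eigenspaces of the central involution.
- **(W2)** Over an algebraically closed field of characteristic $2$, the reduction of the constituent of degree $(q^n-1)/2$ is a composition factor of the permutation module on projective points [LST].

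Let $q\equiv1\pmod4$ and let $n\geq 3$ be odd. Then $\eta(-1)=1$. By (W1), $\omega(-1)=1$, so the smaller constituent has character
$$\omega^-(g)=\tfrac12\big(\omega(g)-\omega(-g)\big).$$
Put
$$v=\frac{q^{2n}-1}{q-1},\qquad u=\frac{q^{2n-1}-1}{q-1}.$$
There are $v$ points, and each is perpendicular to $u$ points. Also $v\equiv2n\equiv2\pmod4$.

Suppose that a sharply transitive set exists. After translating it, we may assume that it contains the identity. Choose one lift of each element to obtain $S\subseteq\mathrm{Sp}(2n,q)$ with $1\in S$ and $|S|=v$.

An element $g\in S\setminus\{1\}$ fixes no point, so it has no eigenvalue in $\mathbb F_q$. The quadratic form $x\mapsto\langle x,gx\rangle$ has polar form $\langle x,(g-g^{-1})y\rangle$. It is therefore nondegenerate, of type
$$\varepsilon_g=\eta\big(\det(g-1)\det(g+1)\big)\in\{\pm1\},$$
and it vanishes on $u+\varepsilon_gq^{n-1}$ points.

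Count the pairs $(P,g)$ with $P$ a point, $g\in S$ and $gP\perp P$:
$$vu=v+\sum_{g\in S\setminus\{1\}}(u+\varepsilon_gq^{n-1}).$$
Since $v-u=q^{2n-1}$, this gives $\sum_{g\ne1}\varepsilon_g=-q^n$. So exactly $(v-1+q^n)/2$ elements have $\varepsilon_g=-1$.

By (W1), $\omega^-(g)=0$ if $\varepsilon_g=1$, and $\omega^-(g)=\pm1$ if $\varepsilon_g=-1$. Hence
$$\sum_{g\in S}\omega^-(g)\equiv\frac{q^n-1}2+\frac{v-1+q^n}2=q^n-1+\frac v2\equiv1\pmod2.\tag{4}$$

On the other hand, $\sum_{g\in S}g$ acts on the permutation module as the all-one matrix $J$. In characteristic $2$ we have $J^2=vJ=0$, so this element has trace zero on every composition factor. By (W2), the sum in (4) is even. This is a contradiction. ∎
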